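\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Self-similar blow-up for a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in all sufficiently high dimensions the surface growth equation $u_t+\Delta^2u+\Delta|\nabla u|^2=0$ has real-valued, smooth, periodic solutions that become unbounded in finite time. The singularity is modelled on a radial backward self-similar solution whose height grows logarithmically. In the opposite direction, we show that no nontrivial self-similar profile with bounded gradient exists in dimension one, and no radial one exists in dimensions two, three and four. In particular, suitable weak solutions of the one-dimensional model have no self-similar singularities. This is the counterpart of the theorems of Ne\v{c}as, R\r{u}\v{z}i\v{c}ka \& \v{S}ver\'ak (1996) and Tsai (1998) for the Navier--Stokes equations. The proofs are not computer-assisted.
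\end{abstract}

\section{Introduction}

This paper concerns singularities of the surface growth model (SGM)
\begin{equation}\label{SGM}
u_t+\Delta^2u+\Delta|\nabla u|^2=0,
\end{equation}
where $u$ is a real-valued function on $\TT^d=(\RR/\mathbb Z)^d$ or on $\RR^d$.

For $d=1$ the theory of \eqref{SGM} runs parallel to that of the three-dimensional Navier--Stokes equations. Weak solutions exist globally (Stein \& Winkler \cite{SW}), and the problem is locally well posed in critical spaces (Bl\"omker \& Romito \cite{BR09,BR12}). O\.za\'nski \& Robinson \cite{OR} proved that a suitable weak solution is H\"older continuous outside a closed set of zero one-dimensional parabolic Hausdorff measure, and Burczak, O\.za\'nski \& Seregin \cite{BOS} improved H\"older continuity to smoothness. Winkler \cite{W} constructed global weak solutions for $d\le3$.

These results leave open whether singularities occur at all. Complex-valued solutions can blow up \cite{BR15}, but to our knowledge no real-valued smooth periodic solution was known to do so in any dimension; see \cite{Lee} for a recent mention of the problem. Bl\"omker \& Romito \cite[Remark 4.4]{BR12} suggested backward self-similar solutions as a source of blow-up, and left their existence open. For the Navier--Stokes equations such solutions were excluded by Ne\v{c}as, R\r{u}\v{z}i\v{c}ka \& \v{S}ver\'ak \cite{NRS} and Tsai \cite{Tsai}.

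We show that for the SGM the answer depends on the dimension. The equation is invariant under the scaling $u\mapsto u(\lambda x,\lambda^4t)$ and under the addition of constants. We combine the two symmetries and consider
\begin{equation}\label{ansatz}
u_*(x,t)=U\Big(\frac{x}{\rho(t)}\Big)-\alpha\log\rho(t),\qquad \rho(t)=\big(4(T-t)\big)^{1/4},
\end{equation}
with $\alpha\in\RR$. This function solves \eqref{SGM} precisely when $U=U(y)$ satisfies
\begin{equation}\label{profile}
\Delta\mu+y\cdot\nabla U+\alpha=0,\qquad \mu=\Delta U+|\nabla U|^2 .
\end{equation}
By a \emph{profile} we mean a smooth solution of \eqref{profile} on $\RR^d$, for some $\alpha$, with $\nabla U$ bounded. We can now state our main theorem.

\begin{theorem}[Blow-up in high dimensions]\label{main}
There exists $d_0$ such that for every $d\ge d_0$ the SGM has a smooth solution with zero mean on $\TT^d\times[0,T)$, $T<\infty$, for which $\max u(\cdot,t)\to\infty$ as $t\to T$. If in addition $d\equiv2\pmod 4$, then
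\begin{enumerate}
\item[(i)] there is a radial profile with $\alpha>0$ and $U'(r)=-\alpha/r+O(r^{-7/3})$ as $r=|y|\to\infty$;
\item[(ii)] the solution can be chosen so that on the cube $[-\frac12,\frac12]^d$ the difference $u-u_*$ extends continuously to $t=T$, and $|\nabla(u-u_*)|\le C\rho^{\sigma-1}$ for some $\sigma>0$.
\end{enumerate}
\end{theorem}

The solution in (ii) therefore satisfies
\[
u(0,t)=\frac\alpha4\log\frac1{T-t}+O(1),\qquad u(x,T)=\alpha\log\frac1{|x|}+O(1),
\]
and $\|\nabla u(t)\|_{L^\infty}$ is comparable to $(T-t)^{-1/4}$. Our second theorem shows that this mechanism is absent in low dimensions.

\begin{theorem}[No profiles in low dimensions]\label{liouville}
Let $U$ be a profile. If $d=1$, or if $2\le d\le4$ and $U$ is radial, then $U$ is constant and $\alpha=0$.
\end{theorem}

For $d=1$ no symmetry or smallness is assumed. Some growth condition is needed, since $U=-y^4/120$ solves \eqref{profile} with $\alpha=1/5$. For suitable weak solutions the partial regularity theory supplies this condition, and so they have no self-similar singularities (Corollary \ref{suitable}).

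We stress that these results do not decide global regularity in the physical dimensions $d=1,2$. The number $d_0$ given by our proof is very large, and we have not computed it.

The paper is organised as follows. After fixing notation, we construct the profile in Section \ref{sec_profile} by shooting inwards from infinity. In Section \ref{sec_torus} we use it to obtain a periodic solution that blows up. Section \ref{sec_low}, which is independent of these two sections, contains the proof of Theorem \ref{liouville}.

\subsection{Notation}\label{sec_notation}
We set $n=d-2$. For functions of $r>0$ we write $s=\log r$; a prime denotes $\dd/\dd r$ and a dot denotes $\dd/\dd s=r\,\dd/\dd r$. The word \emph{inwards} means ``as $r$ decreases''. We write $\|\cdot\|$ for the supremum norm.

The semigroup $E(t)=\e^{-t\Delta^2}$ has kernel $t^{-d/4}g(t^{-1/4}x)$, where $g$ is a Schwartz function. If $u$ is a smooth solution on $\RR^d\times[t_0,t_1]$ and $v=\nabla u$ is bounded, then testing with Schwartz functions gives
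\begin{equation}\label{mild}
v(t)=E(t-t_0)v(t_0)-\int_{t_0}^t\nabla\Delta E(t-t')\,|v(t')|^2\,\dd t'.
\end{equation}
We use two standard consequences of \eqref{mild} and the bounds $\|\nabla^jE(t)f\|\le C_jt^{-j/4}\|f\|$. First, smooth periodic data give a unique smooth periodic solution, which depends continuously on the data and persists while $\|v\|$ is bounded. Second, each spatial derivative of $v(t_1)$ is bounded in terms of $\sup|v|$ and $t_1-t_0$; we call this the \emph{smoothing estimate}. (See \cite[Sections 4 and 6]{BR12}; for bounded $v$ the arguments there apply in every dimension.) Applied to \eqref{ansatz}, it shows that all derivatives of $\nabla U$ are bounded for any profile $U$.

\section{A self-similar solution in high dimensions}\label{sec_profile}

Here we prove Theorem \ref{main}(i). Throughout this section $n=4J$ is sufficiently large, and $C,c>0$ denote constants independent of $n$. For radial $U$ and $\alpha>0$ put
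\[
p=-\frac{rU'}{\alpha},\qquad q=-\frac{r^2\mu}{\alpha},\qquad m=\frac{r^3\mu'}{\alpha}.
\]
For $r>0$, equation \eqref{profile} is equivalent to the following system for $X=(p,q,m)$:
\begin{equation}\label{sys}
\dot p=q-np+\alpha p^2,\qquad \dot q=2q-m,\qquad \dot m=r^4(p-1)-(n-2)m.
\end{equation}
We also allow $\alpha=0$ in \eqref{sys}. Its last two equations can be written as
\begin{equation}\label{div}
\frac{\dd}{\dd s}(r^{-2}q)=-r^{-2}m,\qquad \frac{\dd}{\dd s}(r^{n-2}m)=r^{n+2}(p-1).
\end{equation}

We write $X\succ\tilde X$ if $p>\tilde p$, $q<\tilde q$ and $m<\tilde m$. For two solutions with the same $\alpha$ this order is preserved inwards. Indeed, as a function of $-s$, the vector $(p-\tilde p,\tilde q-q,\tilde m-m)$ solves a linear system with nonnegative off-diagonal coefficients. By \eqref{div},
\begin{equation}\label{flux}
X\succ\tilde X\quad\Longrightarrow\quad r^{n-2}(\tilde m-m)\ \text{ increases inwards.}
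\end{equation}
Note also that $-\dot p\le|q|+np$. So, by Gronwall's inequality, a solution can be continued inwards in $\{r>0\}$ for as long as $p\ge0$.

The idea of the proof is as follows. A solution that comes from infinity and reaches the origin with $p,q\ge0$ is either smooth there or resembles the singular steady state $U=-n\log r$. We show that solutions of the second kind persist when $\alpha$ is increased, and that neither kind exists for $\alpha=n^{-n/10}$. The solution with the largest possible $\alpha$ must then be smooth.

\subsection{Solutions near infinity}
For $\alpha=0$ direct substitution shows that \eqref{sys} has the solution $X^0$ given by
\[
(p^0,q^0,m^0)=\sum_{j=0}^Jc_jr^{-4j}\,\big(1,\ n-4j,\ (4j+2)(n-4j)\big),
\]
where $c_0=1$ and $c_{j+1}=(4j+2)(n-2-4j)(n-4j)c_j$. The sum terminates because $n=4J$. We fix the radius $R$ by $R^4=n^3/1000$.

\begin{lemma}\label{explicit}
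We have $p^0\le C^n$ for $r\ge R$, and $p^0\le2$ for $r^4\ge2n^3$. At $r=R$,
\[
p^0,q^0\ge2n^3,\qquad q^0\le0.21\,np^0,\qquad 0.79\,nq^0\le m^0\le(n-2)q^0 .
\]
\end{lemma}
\begin{proof}
The upper bounds on $p^0$ follow from $0<c_{j+1}\le n^3c_j$ for $j<J$. Let $a_j=c_jR^{-4j}$ and $i=\lfloor0.9J\rfloor\ge0.22n$. For $j<i$ we have $a_{j+1}/a_j\ge20(j+1)/n$. Since $i!/j!\ge(i/\e)^{i-j}$, this gives $a_i\ge(3/2)^{i-j}a_j$. Thus $a_i$ is exponentially large in $n$, and the terms with $j\le0.8J$ form an exponentially small fraction of both $p^0(R)$ and $q^0(R)$. The remaining terms have $n-4j<0.2n$ and $4j+2>0.8n$. Finally, every nonzero term of $q^0$ has $4j+2\le n-2$.
\end{proof}

Set $\bar\alpha=n^{-n/10}$ and $\bar b=n^{n/20}$, and let $\mathcal R=[0,\bar\alpha]\times[-\bar b,\bar b]$.

\begin{lemma}[The outer family]\label{outer}
For $(\alpha,b)\in\mathcal R$ there are solutions $X_{\alpha,b}$ of \eqref{sys} on $[R,\infty)$ such that $X_{0,0}=X^0$, the value $X_{\alpha,b}(R)$ is continuous in $(\alpha,b)$, and the following hold.
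\begin{enumerate}
\item[(i)] $p=1+O(r^{-4/3})$ as $r\to\infty$.
\item[(ii)] If $b>\tilde b$, then $X=X_{\alpha,b}$ and $\tilde X=X_{\alpha,\tilde b}$ satisfy $X\succ\tilde X$, and at $r=R$
\[
\min\{p-\tilde p,\ \tilde q-q\}\ge(b-\tilde b)/2,\qquad \tilde m-m\ge n(\tilde q-q).
\]
\item[(iii)] The value $(\hat p,\hat q,\hat m)=X_{\alpha,0}(R)$ satisfies
\[
n^3\le\hat p,\hat q<\bar b/2,\qquad \hat q<n\hat p/4,\qquad n\hat q/2<\hat m<n\hat q .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=r^{4/3}$ and $\eta=\big(p-p^0,\ (q^0-q)/\xi,\ (m^0-m)/\xi^2\big)$. Then \eqref{sys} becomes
\[
\frac{\dd\eta}{\dd\xi}=-\frac34(\eta_2,\eta_3,\eta_1)+F(\xi,\eta),\qquad
F=\frac3{4\xi}\Big(-n\eta_1+\alpha(p^0+\eta_1)^2,\ \tfrac23\eta_2,\ -(n+\tfrac23)\eta_3\Big).
\]
The constant matrix in this equation is normal. It has the eigenvalue $-3/4$ with eigenvector $\mathbf 1=(1,1,1)$, and two eigenvalues with real part $3/8$ on $\mathbf 1^\perp$.

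\medskip\noindent\emph{Step 1.} We construct the solutions for $\xi\ge\xi_1:=100n$.

\medskip
The bounded solutions on $[\xi_1,\infty)$ are the bounded solutions of
\begin{equation}\label{LP}
\eta(\xi)=b\,\e^{-3(\xi-\xi_1)/4}\mathbf 1+\int_{\xi_1}^\infty G(\xi-\xi')F(\xi',\eta(\xi'))\,\dd\xi',
\end{equation}
where $b\mathbf 1$ is the component of $\eta(\xi_1)$ along $\mathbf 1$, and the Green matrix satisfies $|G(\xi)|\le\e^{-3|\xi|/8}$. For $|\eta|\le4\bar b$ the map $F(\xi,\cdot)$ has Lipschitz constant at most $1/100$, and $|F(\xi,0)|\le3\alpha/\xi$. Hence the right-hand side of \eqref{LP} is a contraction on the ball $\sup|\eta|\le4\bar b$. Its fixed point is continuous in $(\alpha,b)$ and satisfies $|\eta|\le C(\alpha+|b|)$. The Picard iterates are also bounded in the norm $\sup\xi|\eta|$, which gives (i).

Now consider the difference of the solutions with parameters $b>\tilde b$ and the same $\alpha$. We apply \eqref{LP} with an arbitrary $\xi\ge\xi_1$ as the initial point. This shows that the component of the difference in $\mathbf 1^\perp$ is everywhere at most $1/10$ of its component along $\mathbf 1$, in norm. The difference never vanishes, so its three entries are positive. At $\xi_1$ they are at least $(b-\tilde b)/2$.

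\medskip\noindent\emph{Step 2.} We continue the solutions to $r=R$, that is, to $\xi=n/10$.

\medskip
On $[n/10,100n]$ we have $|\dd\eta/\dd\xi|\le C|\eta|+C^n\alpha$ for as long as $\alpha|p|\le1$. So $|\eta|\le C^n(\alpha+|b|)$, and the condition $\alpha|p|\le1$ persists because $C^n\bar\alpha\bar b\to0$. For $b=0$ we get $|X_{\alpha,0}(R)-X^0(R)|\le1$, and (iii) follows from Lemma \ref{explicit}.

For (ii), Step 1 gives $X\succ\tilde X$ on $[R,\infty)$, and $r^{-2}(\tilde q-q)\to0$ at infinity. By \eqref{div} and \eqref{flux},
\[
r^{-2}(\tilde q-q)(r)=\int_r^\infty\tau^{-3}(\tilde m-m)(\tau)\,\dd\tau\le\frac{(\tilde m-m)(r)}{nr^2}.
\]
It now follows from \eqref{sys} and $\alpha|p|,\alpha|\tilde p|\le1$ that both $p-\tilde p$ and $\tilde q-q$ increase inwards on $[R,\infty)$. This proves (ii).
\end{proof}

\subsection{Admissible solutions}
We continue each $X_{\alpha,b}$ inwards to its maximal interval of existence. Let $\mathcal N_p$ be the set of $(\alpha,b)\in\mathcal R$ for which $p<0$ at some $r\le R$, and define $\mathcal N_q$ in the same way using $q$. Both sets are open in $\mathcal R$. We call $(\alpha,b)$ \emph{admissible} if it lies in neither of them. In that case the solution exists on $(0,\infty)$, and $p,q\ge0$ on $(0,R]$. The admissible parameters form a compact set containing $(0,0)$. They satisfy $|b|<\bar b$, by Lemma \ref{outer}(ii) and (iii).

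\begin{lemma}\label{adm}
If $(\alpha,b)$ is admissible and $\alpha>0$, then
\[
\text{\rm(i) }\ \lim_{r\to0}r^{n-2}m=0,\qquad\text{\rm(ii) }\ p,q>0\text{ on }(0,R],\qquad\text{\rm(iii) }\ \alpha<\bar\alpha .
\]
\end{lemma}
\begin{proof}
We work on $(0,R]$, where $\alpha r^4\le1$. We regard $\theta=\alpha p$, $N=\alpha q$ and $M=\alpha m$ as functions of $s$. They satisfy
\begin{equation}\label{ric}
\dot\theta=N-n\theta+\theta^2=(\theta-n/2)^2+N-n^2/4 .
\end{equation}

\noindent\emph{Step 1.} We prove (i) and bound $N$.

\medskip
Every $s$-interval of length one contains a point with $N\le n^2$, since otherwise $\theta$ would blow up by \eqref{ric}. By \eqref{div} the function $r^{n-2}m+r^d/d$ is nondecreasing, so $r^{n-2}m$ has a limit in $[-\infty,\infty)$ as $r\to0$. A negative limit would give $q\to-\infty$, and a positive one would give $q\to+\infty$. This proves (i). It follows that $m\ge-r^4/d$, and therefore
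\begin{equation}\label{mono}
r^{-2}q-r^2/(2d)\ \text{ is nonincreasing in } r.
\end{equation}
In particular $N(s_2)\le\e^{2(s_2-s_1)}N(s_1)+1$ for $s_1\le s_2$, and so $N\le8n^2$ everywhere.

\medskip\noindent\emph{Step 2.} We prove (ii).

\medskip
If $p(R)=0$ then $b<0$, so $\dot p(R)=q(R)>0$ and $p<0$ just inside $R$. If $q(R)=0$ then $b>0$, so $m(R)\le\hat m-n\hat q<0$ and $q<0$ just inside $R$. Both are impossible.

At a zero of $p$ in $(0,R)$ we have $\dot p=0$, and hence $q=0$. So suppose that $q(r_0)=0$ for some $r_0<R$. At $r_0$ we have $\dot q=m=0$ and $0\le\ddot q=-r^4(p-1)$, so $p\le1$. By \eqref{mono}, $q\le r^4/(2d)\le n^2$ on $[r_0,R]$. Then $\dot p<0$ wherever $p=2n$ on this interval, so $p(R)\le2n$. This is a contradiction, since Lemma \ref{outer} gives $p(R)\ge n^3$ if $b\ge0$, and $q(R)\ge n^3$ if $b\le0$.

\medskip\noindent\emph{Step 3.} We find an absolute constant $\Lambda$ such that $\theta\le n/8$ for $\Lambda n^2\le r^4\le R^4$.

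\medskip
Fix $s$ in this range. By (i) and \eqref{div}, for $s'\in[s-4,s]$,
\[
-\frac{\dd}{\dd s'}\big(\e^{-2s'}N(s')\big)=\e^{-2s'}M(s')\ge\int_{s-4}^{s'}\e^{-n(s'-\tau)}\e^{2\tau}\theta(\tau)\,\dd\tau-\alpha\e^{2s'} .
\]
Integrating over $s'\in[s-4,s]$ and using $0\le N\le8n^2$, we obtain
\[
\int_{s-4}^{s-1}\theta\le Cn^3\e^{-4s}\le Cn/\Lambda .
\]
Choose $s_2\in[s-2,s-1]$ with $\theta(s_2)\le Cn/\Lambda$. Integrating $N\le\dot\theta+n\theta$ over $[s-4,s_2]$, we find a point of this interval where $N\le Cn^2/\Lambda$. By Step 1, $N\le Cn^2/\Lambda+1$ on $[s_2,s]$. We fix $\Lambda$ so large that $\theta(s_2)<n/8$ and $N\le n^2/16$ on $[s_2,s]$. Then \eqref{ric} gives $\dot\theta<0$ at any point of $[s_2,s]$ where $\theta=n/8$. Hence $\theta(s)\le n/8$.

\medskip\noindent\emph{Step 4.} We prove (iii).

\medskip
Let $Z=\max\{np/4,\,2m/n\}$. At $r=R$ we have $Z>\max\{q,1\}$. Indeed, by Lemma \ref{outer},
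\[
q\le\hat q<\frac{np}4\quad\text{if }b\ge0,\qquad\qquad \hat q\le q\le\hat q+\frac{m-\hat m}n<\frac{2m}n\quad\text{if }b\le0 .
\]
Consider a point in the range of Step 3 at which $q<Z$. If $Z=np/4$ there, then $-\dot p=(n-\theta)p-q\ge\frac58np$. If $Z=2m/n$, then $p\le8m/n^2$, and so $-\dot m\ge(n-2-8R^4/n^2)m\ge\frac58nm$. In either case $-\dot q\le m\le nZ/2$. Thus the Lipschitz function $Z-q$ increases inwards and remains positive, and $Z\ge(R/r)^{n/2}$ throughout this range.

Now suppose that $\alpha=\bar\alpha$. On the $s$-interval of length one given by $\Lambda n^2\le r^4\le\e^4\Lambda n^2$ we obtain
\[
\alpha Z\ge n^{-n/10}(cn)^{n/8}\ge n^3 .
\]
Since $\theta\le n/8$, this forces $M\ge n^4/2$ there. But the integral of $M=2N-\dot N$ over this interval is at most $24n^2$, a contradiction.
\end{proof}

\subsection{Behaviour near the origin}
Two further sets of inequalities are preserved inwards, for as long as the solution exists:
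\begin{align}
&p>1,\quad q\le0,\quad m\le0;\label{plus}\\
&q>0,\quad m>0,\quad D:=m-r^4p/2>0.\label{minus}
\end{align}
For \eqref{plus}, the signs of $q$ and $m$ persist by \eqref{div} while $p>1$. Moreover $p$ cannot fall to $1$ inwards, because $\dot p=q-n+\alpha<0$ there. For \eqref{minus}, a calculation gives
\begin{equation}\label{D}
\frac{\dd}{\dd s}(r^{n-2}D)=-r^{n+2}\Big(1+\frac q2+\frac{\alpha p^2}2\Big).
\end{equation}
So $r^{n-2}D$ and $r^{-2}q$ increase inwards while \eqref{minus} holds. Moreover $m$ cannot fall to $0$ inwards, because $D>0$ would then give $p<0$ and hence $\dot m<0$.

We call $(\alpha,b)$ \emph{steep} if there is an $r_1<1$ such that $p,q>0$ on $[r_1,R]$ and, at $r_1$,
\begin{equation}\label{steep}
p>1,\qquad \alpha p<n+\tfrac14,\qquad 0<q<p .
\end{equation}
This is an open condition on $(\alpha,b)$. The point $(0,0)$ is steep, since $p^0\to\infty$ and $q^0/p^0\to0$ as $r\to0$.

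\begin{lemma}\label{trap}
No steep parameter belongs to $\mathcal N_p\cap\mathcal N_q$.
\end{lemma}
\begin{proof}
Follow the solution inwards from $r_1$ while \eqref{steep} holds. If $D>0$ at some such point, then \eqref{minus} holds and $q$ never becomes negative. If \eqref{steep} holds all the way to the origin, there is nothing to prove. In the remaining case \eqref{steep} first fails at some $r_2>0$, and $m\le p/2$ there. At $r_2$,
\[
p=1\ \Rightarrow\ \dot p<0,\qquad \alpha p=n+\tfrac14\ \Rightarrow\ \dot p>0,\qquad q=p\ \Rightarrow\ \dot q-\dot p\ge\tfrac32p-\tfrac54p>0 .
\]
Each of these is incompatible with \eqref{steep} holding just outside $r_2$. So $p(r_2)>1$ and $q(r_2)=0$, and $m(r_2)=-\dot q(r_2)\le0$. Thus \eqref{plus} holds, and $p$ never becomes negative.
\end{proof}

\begin{lemma}[Continuation]\label{cont}
Let $(\alpha_0,b_0)$ be admissible and steep, with $b_0=0$ if $\alpha_0=0$. Then there is an admissible $(\alpha,b)$ with $\alpha>\alpha_0$.
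\end{lemma}
\begin{proof}
We know that $\alpha_0<\bar\alpha$ and $|b_0|<\bar b$. Choose $\delta>0$ so that $[\alpha_0,\alpha_0+\delta]\times[b_-,b_+]$, where $b_\pm=b_0\pm\delta$, lies in $\mathcal R$ and consists of steep parameters. The solution $X_{\alpha_0,b_0}$ satisfies $r^{n-2}m\to0$ at the origin, by Lemma \ref{adm}(i) or by the formula for $X^0$.

By comparison $X_{\alpha_0,b_+}$ has $p>0$, so it reaches the origin. By \eqref{flux} it satisfies $\limsup_{r\to0}r^{n-2}m<0$, and hence $q\to-\infty$. Thus $(\alpha,b_+)\in\mathcal N_q$ for all $\alpha$ close to $\alpha_0$.

We claim that $(\alpha,b_-)\in\mathcal N_p$ for all $\alpha>\alpha_0$ close to $\alpha_0$. This is clear if $(\alpha_0,b_-)\in\mathcal N_p$. Otherwise $(\alpha_0,b_-)$ is admissible, because $q>0$ by comparison, and $\liminf_{r\to0}r^{n-2}m>0$ by \eqref{flux}. Lemma \ref{adm}(i) then forces $\alpha_0=0$. Since $r^{n+2}p\le r^{n+2}p^0\to0$, the solution $X_{0,b_-}$ satisfies \eqref{minus} at some small radius. So does $X_{\alpha,b_-}$ for small $\alpha>0$, with $q>0$ between that radius and $R$. Hence $(\alpha,b_-)\notin\mathcal N_q$. If $(\alpha,b_-)$ were admissible, then $r^{n-2}m\ge r^{n-2}D$ would stay away from zero by \eqref{D}, contrary to Lemma \ref{adm}(i). This proves the claim.

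For such $\alpha$ the segment $\{\alpha\}\times[b_-,b_+]$ meets both $\mathcal N_p$ and $\mathcal N_q$. By Lemma \ref{trap} it does not meet their intersection. Being connected, it contains an admissible point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take an admissible $(\alpha,b)$ with the largest possible $\alpha$. By Lemma \ref{cont}, $\alpha>0$ and $(\alpha,b)$ is not steep.

We have $\alpha p<n+\frac14$ for $r\le1$. Otherwise the inequality $\dot\theta\ge\theta(\theta-n)$ would make $\theta=\alpha p$ blow up before $s=n^{-1}\log(4n+1)<\log R$. So $p$ is bounded near the origin, and Lemma \ref{adm}(i) and \eqref{div} give $m=O(r^4)$ and $q=O(r^2)$. Since $p,q>0$ on $(0,R]$ and $(\alpha,b)$ is not steep, we must have $p\le1$ for all small $r$. Then $\dot p+(n-1)p\le q$, which yields $p=O(r^2)$.

Thus $U'$ and $\mu'$ are $O(r)$. It follows that $U,\mu\in C^1(\RR^d)$ and that \eqref{profile} holds in the sense of distributions. By elliptic regularity $U$ is smooth. The behaviour at infinity is given by Lemma \ref{outer}(i).
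\end{proof}

\section{Blow-up on the torus}\label{sec_torus}

We now pass from the profile to a periodic solution. We reduce the problem to finitely many unstable directions and treat these by a topological argument. This strategy is familiar from the semilinear heat equation; see \cite{BK,MZ,CRS}. No knowledge of the unstable eigenvalues is needed. In this section constants may depend on $d$ and $U$.

We take $T=0$ in \eqref{ansatz}, so that $\rho(-\frac14)=1$. The field $v_*=\nabla u_*$ satisfies $|v_*|\le C/(\rho+|x|)$.

\subsection{The linearised problem}
Fix $\lambda\in(0,\frac14]$ with $\lambda\|g\|_{L^1}\le\frac14$, and let $I=[-1/4,-\lambda^4/4]$. Let $\cX$ be the space of continuous vector fields on $\RR^d$ that vanish at infinity, and let $\cG$ be the closure of $\nabla C_c^\infty$ in $\cX$. Since $U$ grows only logarithmically, a cut-off argument gives $\nabla U\in\cG$. For $z\in\cX$ let $\zeta\in C(I;\cX)$ solve
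\begin{equation}\label{lin}
\zeta(t)=E(t+\tfrac14)z-2\int_{-1/4}^t\nabla\Delta E(t-t')(v_*\cdot\zeta)(t')\,\dd t',
\end{equation}
and define the bounded operator $L$ on $\cX$ by $Lz(y)=\lambda\zeta(\lambda y,-\lambda^4/4)$.

\begin{lemma}\label{split}
There exist $\kappa\in(\frac12,1)$, $\varepsilon>0$, an $L$-invariant splitting $\cX=\cX^+\oplus\cX^-$ and an equivalent norm $|z|=\max\{|z^+|,|z^-|\}$ such that
\[
|Lz^+|\ge(\kappa+2\varepsilon)|z^+|,\qquad |Lz^-|\le(\kappa-2\varepsilon)|z^-| .
\]
Moreover $\cX^+$ is finite-dimensional and contained in $\cG$.
\end{lemma}
\begin{proof}
Write $L=L_0+L_1$ according to the two terms in \eqref{lin}. The operator $L_0$ has norm at most $\frac14$ and preserves $\cG$. The range of $L_1$ lies in $\cG$, because it consists of gradients of $C^1$ functions that vanish at infinity together with their gradients.

The operator $L_1$ is compact. Indeed, the part of the integral with $t-t'<\tau$ has norm $O(\tau^{1/4})$. The rest maps the unit ball to an equicontinuous family, which decays uniformly at infinity because $v_*$ decays. So the spectrum of $L$ outside the disc of radius $\frac12$ consists of finitely many eigenvalues of finite multiplicity. We choose $\kappa$ so that no eigenvalue has modulus $\kappa$. The spectral projections give the splitting, and the spectral radius formula gives the norm.

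Finally, $L$ induces an operator of norm at most $\frac14$ on $\cX/\cG$. For $z\in\cX^+$ we therefore have $\operatorname{dist}(z,\cG)\le4^{-j}\|(L|_{\cX^+})^{-j}z\|\to0$.
\end{proof}

\subsection{Iteration of the rescaled flow}
Fix $\chi\in C_c^\infty((-\frac34,\frac34)^d;[0,1])$ with $\chi=1$ on $[-\frac12,\frac12]^d$, and let $\chi_\ell=\chi(\cdot/\ell)$. For a smooth $\ell$-periodic function $f$ we measure the distance to the profile by
\[
\Gamma_\ell f=\chi_\ell\nabla f-\nabla U\in\cX .
\]

\begin{lemma}\label{onestep}
Let $z=\Gamma_\ell f$ and suppose that $\|z\|+1/\ell$ is sufficiently small. Then the solution of \eqref{SGM} with $u(-\frac14)=f$ exists on $I$, and
\[
\sup_I\|\chi_\ell\nabla u-v_*\|\le C(\|z\|+1/\ell).
\]
Moreover the $(\ell/\lambda)$-periodic function $\Phi f:=u(\lambda\,\cdot,-\lambda^4/4)$ satisfies
\[
\|\Gamma_{\ell/\lambda}\Phi f-Lz\|\le C(\|z\|^2+1/\ell).
\]
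\end{lemma}
\begin{proof}
Let $v=\nabla u$ and $w=\chi_\ell v-v_*$. By periodicity $\|v\|\le\|v_*\|+\|w\|$, so the solution persists while $\|w\|\le1$. We multiply \eqref{mild} by $\chi_\ell$ and subtract the same equation for $v_*$. The commutators of $\chi_\ell$ with $E(t)$ and $\nabla\Delta E(t)$ have norms at most $Ct^{1/4}/\ell$ and $Ct^{-1/2}/\ell$ on $L^\infty$. Furthermore,
\[
\chi_\ell|v|^2-|v_*|^2=2v_*\cdot w+|w|^2+\chi_\ell(1-\chi_\ell)|v|^2 .
\]
If $0<\chi_\ell(x)<1$, then $x$ is congruent modulo $\ell\mathbb Z^d$ to a point of $[-\ell/2,\ell/2]^d$ at distance at least $\ell/4$ from the origin. So $|v(x)|\le\|w\|+C/\ell$ at such points.

It follows that $w$ satisfies \eqref{lin} up to an error of norm $C(\sup\|w\|^2+1/\ell)$, where the supremum is over earlier times. Gronwall's inequality with the integrable kernel $(t-t')^{-3/4}$ gives the same bound for $\|w-\zeta\|$. Since $\|\zeta\|\le C\|z\|$, a continuity argument gives the first claim. The second follows because $\Gamma_{\ell/\lambda}\Phi f=\lambda w(\lambda\,\cdot,-\lambda^4/4)$.
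\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\emph{Step 1.} We choose a finite-dimensional family of initial data.

\medskip
Let $\delta>0$ be small. Since $\nabla U\in\cG$ and $\cX^+\subset\cG$, there exist $U_0\in C_c^\infty$ and a linear map $\cX^+\ni a\mapsto\phi_a\in C_c^\infty$ such that
\[
|\nabla U_0-\nabla U|\le\delta/4,\qquad|\nabla\phi_a-a|\le|a|/8
\]
in the norm of Lemma \ref{split}. Take $\ell$ so large that $U_0$ and all the $\phi_a$ are supported in $(-\ell/4,\ell/4)^d$. For $|a|\le2\delta$ let $f_a$ be the $\ell$-periodic extension of $U_0+\phi_a$. We set
\[
z_j(a)=\Gamma_{\ell\lambda^{-j}}\Phi^jf_a\quad\text{(when defined)},\qquad\delta_j=\delta\kappa^j .
\]
Then $|z_0(a)-a|\le\delta/2$. Since $\lambda<\kappa$, we can choose first $\delta$ and then $\ell$ so that Lemma \ref{onestep} gives, for every $j$,
\begin{equation}\label{pseudo}
|z_j|\le\delta_j\quad\Longrightarrow\quad z_{j+1}\text{ is defined and }|z_{j+1}-Lz_j|\le\varepsilon\delta_j .
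\end{equation}

\noindent\emph{Step 2.} We find $a$ such that $|z_j(a)|\le\delta_j$ for all $j$.

\medskip
If $\cX^+=\{0\}$ this follows at once from \eqref{pseudo}. Otherwise let $K_j$ be the compact set of $a$ with $|a|\le2\delta$ and $|z_i(a)|\le\delta_i$ for all $i\le j$. Let $\Omega_j$ be the open set defined by the corresponding strict inequalities. On $K_j$ we have $|a|<2\delta$ and, by \eqref{pseudo}, $|z_i^-|<\delta_i$ for $i\le j+1$. Moreover, if $a\in K_i$ and $|z_i^+|=\delta_i$, then $|z_{i+1}^+|>\delta_{i+1}$. Hence $|z_j^+|=\delta_j$ on $\partial\Omega_j$, and so $|z_{j+1}^+-Lz_j^+|<|Lz_j^+|$ there. By the excision and homotopy properties of the Brouwer degree,
\[
\deg(z_{j+1}^+,\Omega_{j+1},0)=\deg(z_{j+1}^+,\Omega_j,0)=\deg(Lz_j^+,\Omega_j,0)=\pm\deg(z_j^+,\Omega_j,0).
\]
Similarly $\deg(z_0^+,\Omega_0,0)=1$, because $|z_0(a)-a|\le\delta/2$. So the nested compact sets $K_j$ are nonempty, and we take $a$ in their intersection.

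\medskip\noindent\emph{Step 3.} We identify the behaviour at the blow-up time.

\medskip
The solution with $u(-\frac14)=f_a$ is smooth for $-\frac14\le t<0$. Define $\sigma>0$ by $\kappa=\lambda^\sigma$. Undoing the scaling in Lemma \ref{onestep} gives
\[
\rho\,|\nabla u-v_*|\le C\rho^\sigma\qquad\text{on }[-\ell/2,\ell/2]^d .
\]
By periodicity $\rho\|\nabla u\|\le C$. The smoothing estimate then bounds $\rho^j\|\nabla^ju\|$ for every $j\ge1$, and the same bounds hold for $u_*$. Interpolating on subcubes of side $\rho$, we obtain $\rho^j|\nabla^j(u-u_*)|\le C\rho^{\sigma/2}$ for $1\le j\le4$. Hence \eqref{SGM} gives $|\partial_t(u-u_*)|\le C\rho^{\sigma/2-4}$. This is integrable in time, so $u-u_*$ converges uniformly on the cube as $t\to0$.

It remains to rescale to period one, shift time, and subtract the mean of $u$, which is conserved. The rescaling changes $u_*$ only by a constant, so (ii) follows.
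\end{proof}

To obtain the first assertion of Theorem \ref{main}, we take $d_0\equiv2\pmod4$ and regard the solution on $\TT^{d_0}$ as a solution on $\TT^d$ that is independent of the last $d-d_0$ variables.

\section{Absence of self-similar solutions in low dimensions}\label{sec_low}

Here we prove Theorem \ref{liouville}. Suppose that $U$ is a nonconstant profile, with $d=1$ or with $2\le d\le4$ and $U$ radial. For $d=1$ we work on the half-line $r=y\ge0$, with $n=-1$. Every conclusion then applies also to the reflected profile $U(-y)$, which has the same $\alpha$. We put
\[
\theta=-rU',\qquad N=-r^2\mu,\qquad h=\theta-\alpha,\qquad k=\alpha(\alpha-n),
\]
so that \eqref{profile} reads
\begin{equation}\label{low}
\dot\theta=N+\theta(\theta-n),\qquad \ddot\mu+n\dot\mu=r^2\Delta\mu=r^2h .
\end{equation}

We first determine the behaviour at infinity. Write $f=O_j$ if $f$ and all its derivatives are $O(r^{-j})$ as $r\to\infty$. By Section \ref{sec_notation}, $U'+\alpha/r=O_0$. If $U'+\alpha/r=O_j$ with $j\le4$, then $\mu-k/r^2=O_j$, and so $U'+\alpha/r=-\Delta\mu/r=O_{j+1}$. Therefore
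\begin{equation}\label{asymp}
U'=-\alpha/r+O_5,\qquad\mu=k/r^2+O_5 .
\end{equation}

\subsection{A monotone quantity}
Consider
\[
S=\tfrac12\dot\mu^2+2\mu\dot\mu+n\mu^2+hN+\int_\alpha^\theta\tau(\tau-n)\,\dd\tau .
\]
By \eqref{low}, the first three terms have $s$-derivative $-h\dot N+(2-n)\dot\mu^2$, and the last two have $s$-derivative $h\dot N+\dot\theta^2$. Thus
\begin{equation}\label{S}
\dot S=\dot\theta^2+(4-d)\dot\mu^2\ge0 .
\end{equation}
By \eqref{asymp}, $S\to0$ at infinity. If $S$ vanished somewhere, then $\theta$ would be constant for large $r$. By analyticity of solutions of \eqref{low} we would have $\theta\equiv\theta(0)=0$, and $U$ would be constant (for $d=1$ on all of $\RR$, by uniqueness for the ODE). Hence
\begin{equation}\label{Sneg}
S<0\qquad\text{for all }r\ge0 .
\end{equation}

\begin{lemma}[Zeros of $\mu$]\label{zeros}
Suppose that $\mu(r_0)=0$ for some $r_0\ge0$.
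\begin{enumerate}
\item[(i)] We have $\mu'(r_0)h(r_0)<0$.
\item[(ii)] Let $\omega=\sgn\mu'(r_0)$. If $r_0>0$ and $\omega k\ge0$, then $\omega\mu(0)<0$ and $\lim_{r\to0}\omega r^{d-1}\mu'>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{Sneg}, $h(r_0)\ne0$. Suppose that $\mu'h\ge0$ at $r_0$. Since $(r^{d-1}\mu')'=r^{d-1}h$, both $\mu$ and $\mu'$ have the sign of $h$ to the right of $r_0$, up to and including the next zero $r_1$ of $h$. Such a zero exists because $\mu\to0$ at infinity. At $r_1$ we have $S=\frac12\dot\mu^2+2\mu\dot\mu+n\mu^2$, which is positive if $n\ge0$. If $d=1$, then $|\mu|$ is convex on $[r_0,r_1]$, so $|\mu|\le|\dot\mu|$ at $r_1$ and again $S>0$. This contradicts \eqref{Sneg}.

(ii) By (i), $\omega h(r_0)<0$. Moving inwards, for as long as $\omega h<0$, the positive quantity $\omega r^{d-1}\mu'$ increases and $\omega\mu$ decreases. If $h$ had a largest zero in $(0,r_0)$, then $\omega\dot h\le0$ there. But at this point \eqref{low} gives $\omega\dot h=\omega N+\omega k>0$. So $\omega h<0$ on $(0,r_0]$, and the claim follows.
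\end{proof}

If $k\ne0$ and $\mu$ vanishes somewhere in $(0,\infty)$, then by \eqref{asymp} it has a largest zero. Part (ii) applies to that zero, with $\omega=\sgn k$.

\begin{proof}[Proof of Theorem \ref{liouville}]
We use the function $W=\e^U>0$, which satisfies $\Delta W=\mu W$.

\medskip\noindent\emph{Step 1.} We treat the radial case $2\le d\le4$.

\medskip
At the origin \eqref{Sneg} reads $n\mu(0)^2+\alpha^2(n/2-\alpha/3)<0$. So $\alpha>3n/2\ge0$ and $k>0$. Since $r^{d-1}\mu'\to0$ at the origin, Lemma \ref{zeros}(ii) shows that $\mu$ has no positive zero. Thus $\mu>0$ for $r>0$, and $W$ is radially increasing. This contradicts \eqref{asymp}.

\medskip\noindent\emph{Step 2.} We show that $\alpha>-1$ if $d=1$.

\medskip
Let $V=U'$, so that $\mu=V'+V^2$ and $\mu''+yV+\alpha=0$. We multiply this equation by $\psi=3y\mu'+4\mu$ and integrate over $\RR$. All boundary terms vanish by \eqref{asymp}, and the cubic terms cancel:
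\[
\int\mu''\psi=-\frac{11}2\int\mu'^2,\qquad\int yV\psi=\int V^2-3\int y^2V'^2,\qquad\int\psi=\int V^2 .
\]
Hence $(1+\alpha)\int V^2=\frac{11}2\int\mu'^2+3\int y^2V'^2>0$.

\medskip\noindent\emph{Step 3.} We exclude the case $d=1$, $\alpha\ne0$.

\medskip
For any $\alpha$ we have $\mu(0)\ne0$, since otherwise Lemma \ref{zeros}(i) would give opposite signs of $\mu'(0)h(0)$ for $U$ and for its reflection. By Step 2, $k=\alpha(\alpha+1)$ has the sign $\omega$ of $\alpha$. Suppose that $\mu$ has a zero, which after a reflection we may take to be positive. Lemma \ref{zeros}(ii) gives $\omega\mu(0)<0<\omega\mu'(0)$. Since $\omega\mu>0$ near $-\infty$, there is also a negative zero. The same lemma applied to the reflection gives $\omega\mu'(0)<0$, a contradiction.

So $\alpha\mu>0$ on $\RR$. If $\alpha<0$, then $W$ is positive and strictly concave on $\RR$. If $\alpha>0$, then $W$ is positive and convex, and tends to zero at $\pm\infty$. Both are impossible.

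\medskip\noindent\emph{Step 4.} We exclude the case $d=1$, $\alpha=0$.

\medskip
We claim that $\mu(0)\mu'(0)<0$. If $\mu$ has a positive zero, this follows from Lemma \ref{zeros}(ii), since $k=0$. Otherwise $\mu$ has a fixed sign $\omega$ on $[0,\infty)$. By \eqref{asymp}, $W'\to0$ at infinity, so $\omega V<0$ on $[0,\infty)$. Then $\omega\mu''=-\omega yV>0$ for $y>0$. Since $\mu'\to0$ at infinity we get $\omega\mu'(0)<0$, as claimed. The same argument for the reflection gives $\mu(0)\mu'(0)>0$, a contradiction.
\end{proof}

\subsection{Suitable weak solutions}
Let $d=1$. A \emph{suitable weak solution} is a weak solution in $L^\infty_tL^2_x\cap L^2_tH^2_x$ that satisfies the local energy inequality \cite[Definition 2.3]{OR}. We need only the following result of \cite{OR,BOS}: such a solution is smooth outside a closed set $\Sigma\subset\TT\times(0,\infty)$ with $\cP^1(\Sigma)=0$. Here $\cP^1$ is the one-dimensional Hausdorff measure defined using rectangles of size $r\times r^4$. Following an idea of Tsai \cite{Tsai}, we use this to control the profile at infinity.

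\begin{corollary}[No self-similar singularities]\label{suitable}
Let $u$ be a suitable weak solution of the one-dimensional SGM. Suppose that
\[
u(x,t)=U\big((x-x_0)/\rho(t)\big)+\beta(t)\qquad\text{for }|x-x_0|<\delta,\quad T-\delta<t<T,
\]
where $U$ and $\beta$ are locally integrable. Then $u$ is constant in this rectangle.
\end{corollary}
\begin{proof}
Almost every time slice misses $\Sigma$. Taking such times close to $T$ shows that $U$ is smooth on $\RR$. Separating variables in \eqref{SGM}, we find that $\rho^4\beta'$ is a constant $\alpha$ and that $U$ solves \eqref{profile}. Since $\cP^1(\Sigma)=0$, there are points $(x_\pm,T)\notin\Sigma$ with $x_0-\delta<x_-<x_0<x_+<x_0+\delta$. For $y=(x_\pm-x_0)/\rho(t)$ we have $yU'(y)=(x_\pm-x_0)u_x(x_\pm,t)$, which remains bounded as $t\to T$. So $U$ is a profile, and Theorem \ref{liouville} applies.
\end{proof}

\section{Conclusion and further discussion}

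Smooth periodic solutions of the SGM can blow up when $d$ is large. Any proof of global regularity for $d=1$ or $d=2$ must therefore use the dimension. For radial self-similar solutions the dimension enters through the factor $4-d$ in \eqref{S}.

Several questions remain. We do not know the least dimension in which a nonconstant profile exists, and nothing in our argument indicates that it is five. Non-radial profiles for $2\le d\le4$ are not excluded. For $d=1$ our method does not cover discretely self-similar singularities, because the time dependence adds a term of no definite sign to \eqref{S}. Finally, the solutions of Theorem \ref{main} are unbounded, although only logarithmically. They leave open the question, raised in \cite{OR} for $d=1$, of whether every bounded solution is regular.

\end{document}
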